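\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\bC{{\mathbb C}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\def\one{{\mathbf 1}}
\def\CH{{\rm CH}}
\def\DM{{\rm DM}}
\def\Hom{{\rm Hom}}
\def\Pic{{\rm Pic}}
\def\Tor{{\rm Tor}}
\def\Spec{{\rm Spec}\,}
\def\sect#1{\bigskip\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\def\no#1{\medskip\noindent{\bf #1}}
\def\pf{\medskip\noindent{\it Proof.} }

\begin{document}
\title{On the Formality of the Motive of a K3 Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Introduction}

\bigskip\noindent
Let $X$ be a K3 surface over a field $k$ of characteristic zero. Beauville and
Voisin [3] proved that the decomposition of its motive
$$
h(X)=h^0(X)\oplus h^2(X)\oplus h^4(X)
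\leqno(0.1)
$$
defined by the zero-cycle $c_2(X)/24$ is compatible with the cup product (see
also [17]). This is the first case of Beauville's splitting principle for
hyper-K\"ahler varieties [2]. Voisin [21] deduced that, for a smooth projective
family of K3 surfaces $f:\cX\to S$, the decomposition
$$
Rf_*\bQ\simeq\hbox{$\bigoplus_i$}\,R^if_*\bQ[-i]
\leqno(0.2)
$$
can be made compatible with the cup product after shrinking $S$.

Both statements concern a product in a triangulated category. But $h(X)$ and
$Rf_*\bQ$ are $E_\infty$-algebras. As such they describe the motivic rational
homotopy type of $X$ (see [10]) and the fiberwise rational homotopy type of
$f$. Besides the product they have higher operations $m_r$, and the successive
obstructions to making these compatible with (0.1) are represented by elements
of the higher Chow groups
$$
\CH^{2r}(X^{r+1},r-2)_{\bQ}\qquad(r\ge2).
\leqno(0.3)
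$$
The theorem of Beauville and Voisin is the vanishing of the obstruction for
$r=2$. The problem of formality is whether all of them can be removed.

For abelian varieties the answer is positive, because of the multiplication by
integers (see [7] [10]). For a single complex fiber in the Betti realization
it is given by [6]. In general, however, formality does not follow from [6]
together with the case $r=2$. For example, the obstruction for $r=2$ vanishes
for hyperelliptic curves [8]. Yet their universal family is not fiberwise
formal over any dense Zariski open set, since a separating Dehn twist acts
trivially on the cohomology and nontrivially on the rational homotopy type.
For K3 surfaces we know of no earlier result on (0.3) for $r\ge3$. In this
paper we solve the problem for all $r$ and all K3 surfaces (see (5.3)):

\begin{itemize}
\item[(0.4)]
{\it For every K3 surface $X$ over a field of characteristic zero, the
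decomposition {\rm (0.1)} lifts to a grading of the $E_\infty$-algebra $h(X)$
in Voevodsky's category of motives with rational coefficients.}
\end{itemize}

\noindent
No conjecture on motives, such as finite dimensionality, is assumed. By
spreading out we get the corresponding strengthening of Voisin's theorem
(see (5.4)):

\begin{itemize}
\item[(0.5)]
{\it For every smooth projective family of complex K3 surfaces, {\rm (0.2)}
can be chosen to be an equivalence of sheaves of $E_\infty$-algebras over a
dense Zariski open subset of the base.}
\end{itemize}

\noindent
We do not treat hyper-K\"ahler varieties of higher dimension.

The geometry used is that of [3], namely a rational curve $\bP^1\to X$ and a
family of elliptic curves covering $X$. What is new is the passage to all
orders. We first show that formality holds if $h^2(X)[1]$ splits off the bar
construction of $h(X)$, which plays the role of the motive of the loop space.
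The multiplication by $2$ on the elliptic curves gives only a weaker
splitting, for the homotopy fiber product of $\bP^1$ with itself over $X$. The
first obstruction to the full splitting is a derivation of the Koszul dual of
the cohomology ring, and we show that the weaker splitting forces this
derivation to vanish. Since we cannot choose a basis of $h^2(X)$, the linear
algebra is done in the Temperley--Lieb category. This works for a very general
$X$, where a theorem of Chen [4] controls the degenerations of the elliptic
curves. The general case follows by specialization and descent.

In \S1 we fix the conventions and recall the bar construction. In \S2 we give
a criterion for formality. In \S3 we prove the result on derivations. In \S4
we study the family of elliptic curves. In \S5 we prove (0.4) and (0.5).

\sect{\S 1. Formal Algebras}

\no{1.1.}
Let $\DM(S)$ be the category of motives with rational coefficients over $S$,
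with its six functors [5]. For $a:X\to\Spec k$ we put $h(X)=a_*\one$, and we
put $L=\bQ(-1)[-2]$, so that $h(\bP^1)=\one\oplus L$. We have
$\Hom(L^j,h(X))=\CH^j(X)_{\bQ}$ for $X$ smooth. Since $H^i(k,\bQ(j))=0$ for
$i>j$ (see [14]), we have in $\DM(k)$
$$
\Hom(L^m[m-1],\one)=0\quad\text{for}\quad m\ge1.
\leqno(1.1.1)
$$

In \S1--2, $\cC$ denotes either $\DM(k)$ or the derived category of sheaves of
$\bQ$-vector spaces on a connected complex manifold. In the second case
$L=\bQ[-2]$. The groups $\Hom$ are taken in the triangulated category, and
$\Hom^*$ includes all shifts.

By an {\it algebra} we mean an $E_\infty$-algebra. The category $\cC$ is
presented by a symmetric monoidal model category enriched over complexes of
$\bQ$-vector spaces, in which algebras can be represented by strictly
commutative ones (see [5, \S7] and [13, 4.5.4]). They can also be represented
by $C_\infty$-structures on fibrant and cofibrant objects. We use the usual
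calculus of such structures [12], whose formulas are valid in any $\bQ$-linear
dg tensor category. An {\it isotopy} is a $C_\infty$-morphism whose linear
term is the identity.

\no{1.2.~Definition.}
Let $A$ be an algebra with a finite decomposition $A=\bigoplus_iA^i$ of its
underlying object. We say that $A$ is {\it formal} if the decomposition is
induced by a $\bZ$-graded algebra whose total algebra is equivalent to $A$.

\medskip
In the case of sheaves, assume $A^i$ is concentrated in cohomological degree
$i$. Then a formal $A$ is equivalent to its cohomology algebra, by applying
the canonical truncations to each graded piece.

\no{1.3.~Lemma.} {\it
Let $A=\bigoplus_iA^i$ be as above. If $g^*A$ is formal for a finite \'etale
covering $g$ of the base, then $A$ is formal.}

\pf
We use a derivation form of Sullivan's criterion [18]. Let $e$ be the
endomorphism of $A$ which is the multiplication by $i$ on $A^i$. We claim that
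$A$ is formal if and only if $e$ underlies a derivation of $A$.

A grading gives such a derivation. Conversely, a derivation makes $A$ an
algebra in the category of pairs $(M,\partial)$ of an object and an
endomorphism, where $\partial$ acts on a tensor product by
$\partial\otimes1+1\otimes\partial$. Consider the families
$(M_i,\partial_i)_{i\in\bZ}$ with $M_i[\partial_i^{-1}]=0$. The functor
$$
(M_i,\partial_i)_i\mapsto\hbox{$\bigoplus_i$}\,(M_i,\partial_i+i)
$$
is symmetric monoidal. It is fully faithful, because $\partial-i$ is
invertible on the summands other than the $i$-th. Its image contains every
pair such that a polynomial in $\partial$ with integral roots is homotopic to
zero. So $A$ comes from an algebra in the source, and we get the grading by
forgetting the $\partial_i$. This proves the claim.

By adjunction, a derivation of $g^*A$ is a derivation of $A$ with values in
$A\otimes g_*\one$. We compose it with the normalized trace $g_*\one\to\one$.
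If it lifts $g^*e$, the result lifts $e$.

\no{1.4.}~{\it Bar construction.}
Let $A=\one\oplus I$ be an augmented algebra. The bar construction
$B(A)=\one\otimes_A\one$ has an increasing filtration $F_r$ with graded pieces
$I[1]^{\otimes r}$, and $F_0=\one$ is a direct factor. For $W\in\cC$ we get a
spectral sequence
$$
E_1^r(W)=\Hom^*(I[1]^{\otimes r},W),\qquad d_m:E_m^r(W)\to E_m^{r+m}(W).
\leqno(1.4.1)
$$
The differential $d_1$ is the bar differential of the product of $I$ in the
triangulated category. The deconcatenation of $B(A)$ induces pairings
$$
E_m^r(W)\otimes E_m^s(W')\to E_m^{r+s}(W\otimes W')
\leqno(1.4.2)
$$
which satisfy the Leibniz rule. We call a class {\it permanent} if all the
differentials vanish on it. So a morphism $I[1]\to W$ is permanent if and only
if it extends to $F_r$ for every $r$.

Let $A\to P$ be a morphism of augmented algebras with fiber $J$. The two-sided
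bar construction $P\otimes_AP$ gives in the same way
$$
{}'\!E_1^r(W)=\Hom^*(P\otimes I[1]^{\otimes r}\otimes P,W).
\leqno(1.4.3)
$$
There are filtered morphisms $B(\one\oplus J)\to P\otimes_AP\to B(A)$. The
second induces $E_m\to{}'\!E_m$. The first restricts to a morphism
$$
J[1]\to P\otimes_AP,
\leqno(1.4.4)
$$
which is defined without the augmentations and is functorial in $A\to P$.

\sect{\S 2. Algebras of Surface Type}

\no{2.1.~Definition.}
An augmented algebra $A=\one\oplus I$ with a decomposition $I=V\oplus T$,
$T=L^2$, is {\it of surface type} if the following conditions hold in the
triangulated category:

\noindent
(i) The only nonzero component of the product of $I$ is a perfect pairing
$q:V\otimes V\to T$.

\noindent
(ii) The categorical dimension of $V$ is an integer $\ge3$.

\noindent
We put $A^0=\one$, $A^2=V$, $A^4=T$, and we denote by $p\in E_1^1(V[1])$ the
projection $I[1]\to V[1]$. By (i) we have $d_1p=0$.

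\no{2.2.}~{\it Temperley--Lieb category.}
Let $n\ge3$ be an integer. Let $\cT$ be the additive idempotent completion of
the $\bQ$-linear monoidal category generated by an object $\tau$ with a
pairing $\tau\otimes\tau\to\one$ and a copairing
$\omega_\tau:\one\to\tau\otimes\tau$, subject to the zigzag identities and the
condition that their composition is $n$. The Jones--Wenzl idempotents exist
for this value. So $\cT$ is semisimple abelian, and its simple objects have
nonzero dimension (see [19, Ch.~XII]).

An object of $\cC$ of dimension $n$ with a perfect symmetric pairing to $\one$
defines a monoidal functor $\Phi:\cT\to\cC$. In the same way we have a functor
$\Phi_0$ to vector spaces, where $\Phi_0(\tau)$ has basis $x_1,\dots,x_n$ and
$$
\omega_\tau=x_1x_2+x_2x_1+x_3^2+\dots+x_n^2.
$$
The functor $\Phi_0$ is exact and faithful. So kernels, images and
decompositions in $\cT$ can be determined after applying $\Phi_0$. They are
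all split, and hence preserved by $\Phi$.

We will use the following two choices of an object $v$ with a copairing
$\omega$:
$$
v=\tau,\qquad\omega=\omega_\tau,
\leqno(2.2.1)
$$
$$
v=\tau\oplus\one y,\qquad\omega=\omega_\tau+cy^2\quad(c\in\bQ^*).
\leqno(2.2.2)
$$
Here $y$ is a name for the generator of the second factor. Let
$U=\bigoplus_rU_r$ be the quotient of the tensor algebra of $v$ by the ideal
generated by $\omega$.

The leading word $x_1x_2$ of $\omega$ does not overlap with itself. So the
words not containing $x_1x_2$, which we call {\it reduced}, form a basis of
$\Phi_0(U)$, and $\Phi_0(U)$ is Koszul (see [15, Ch.~4]). Its Koszul dual is
the algebra $H=\bQ\oplus\Phi_0(v)^*\oplus\bQ$ whose product is given by
$\omega$.

\no{2.3.~Lemma.} {\it
Let $A$ be of surface type, and identify $V\otimes L^{-1}$, with its pairing,
with $\Phi(v)$ for one of the choices above.

\noindent
{\rm (i)} We have, compatibly with the products up to sign,
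$$
E_2^r(W)=\Hom^*(L^r[r],\Phi(U_r)\otimes W).
\leqno(2.3.1)
$$
A $d_1$-cocycle which vanishes on $V[1]^{\otimes r}$ is a coboundary.

\noindent
{\rm (ii)} If $d_jp=0$ for $j<m$, where $m\ge2$, then $E_2(W)=E_m(W)$ for
every $W$.}

\pf
Let $\Omega$ be the tensor algebra of $v\oplus\one z$ in $\cT$, with the cobar
differential determined by $dv=0$ and $dz=\omega$. It is graded by weight,
where $v$ has weight $1$ and $z$ has weight $2$. By (2.1)(i) and duality,
$E_1(W)$ is obtained from $\Omega$ by applying $\Phi$, twisting the part of
weight $w$ by $L^{-w}$, and taking $\Hom^*(\one,-\otimes W)$.

Now $\Phi_0(\Omega)$ is the dual of the normalized bar complex of $H$. By
Koszulity, the projection $\Omega\to U$ killing $z$ is a quasi-isomorphism.
Since $\cT$ is semisimple, it is a homotopy equivalence. This proves (i).

By (i), every element of $E_2^r(W)$ has the form $u\circ p^{\otimes r}$ with
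$u\in\Hom^*(V[1]^{\otimes r},W)$. So (ii) follows from the Leibniz rule.

\no{2.4.~Proposition.} {\it
If $A$ is of surface type and $p$ is permanent, then $A$ is formal.}

\pf
We use (2.2.1). We first extend $p$ to $B(A)$. By (2.3), the spectral sequence
degenerates at $E_2$. So the obstruction to extending a morphism from
$F_{r+1}$ to $F_{r+2}$ lies in the image of $d_1$. It can therefore be removed
without changing the morphism on $F_r$. This gives a compatible system of
extensions of $p$, and hence a morphism $f:B(A)\to V[1]$ by the Milnor exact
sequence.

Represent $V$ and $T$ by fibrant and cofibrant objects, and transfer the
structure of $A$ to a $C_\infty$-structure $(m_r)_{r\ge2}$ on $I=V\oplus T$.
We may represent $f$ by a chain map whose linear term is $p$. The first
Eulerian idempotent $e^{(1)}$ (see [11, 4.5]) is a chain endomorphism of
$B(A)$ which kills the shuffle products and is the identity on $I[1]$. So
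$f\circ e^{(1)}$ is a $C_\infty$-morphism from $I$ to $V$, where $V$ has zero
operations. Its components of arity $\ge2$ define an isotopy of $I$. After
transporting the structure by this isotopy, $p$ is a strict morphism, i.e.,
$$
\text{all the $m_r$ have values in $T$.}
\leqno(2.4.1)
$$
This property is preserved by the isotopies whose higher components have
values in $T$. It is also preserved by those whose higher components factor
through morphisms $V^{\otimes j}\to V$, since they induce an automorphism of
$V$ with its zero operations.

By (2.1)(i) and an isotopy of the first kind, we may assume
$m_2=q\circ(p\otimes p)$. Let $r\ge3$, and assume $m_j=0$ for $2<j<r$. The
$C_\infty$-relations of arity $r$ and $r+1$ show that $m_r$ is a chain map,
and that its class is a $d_1$-cocycle with values in $T$. Write
$m_r=m'+m''$, where $m'$ is the component on $V^{\otimes r}$. Both terms are
cocycles and vanish on the shuffles.

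By (2.3)(i), the class of $m''$ is $d_1g''$ for some $g''$ of arity $r-1$ with
values in $T$. Composing with $e^{(1)}$, we may assume that $g''$ vanishes on
the shuffles.

The morphism $m'$ factors through the part ${\rm Lie}^c_r$ of degree $r$ of
the cofree Lie coalgebra on $V[1]$. The cobracket
${\rm Lie}^c_r\to{\rm Lie}^c_{r-1}\otimes V[1]$ is split injective, because it
comes from an injection of representations of the symmetric group. Since $q$
is perfect, there is therefore $g':V^{\otimes(r-1)}\to V$, vanishing on the
shuffles, such that the class of $m'$ is the Hochschild coboundary
$q\circ(g'\otimes1)\pm q\circ(1\otimes g')$.

The isotopies defined by $\pm g'$ and $\pm g''$ make $m_r$ homotopic to zero.
A further isotopy, of arity $r$ and with values in $T$, makes it zero. These
do not change $m_j$ for $j<r$, and they preserve (2.4.1). Their composition
over all $r$ is finite in each arity. We get in this way the strict algebra
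$V\oplus T$ with product $q$, which is graded.

\sect{\S 3. Derivations of the Koszul Dual}

\no{3.1.}
In this section we use (2.2.2). Put $N=yU\cap Uy$. Then $\Phi_0(N)$ is spanned
by the reduced words which begin and end with $y$, so that
$$
N=\one y\oplus yUy.
\leqno(3.1.1)
$$
Let $U'=\bigoplus_aU'_a$ be the quotient of the tensor algebra of $\tau$ by
the ideal generated by $\omega_\tau$. Choose sections
$U'_a\to\tau^{\otimes a}$ in $\cT$. The multiplication gives an isomorphism
$$
U=U'\oplus\bigoplus_{a,b\ge0}U_{a,b},\qquad U_{a,b}=U'_a\otimes N\otimes U'_b.
\leqno(3.1.2)
$$
To see this, apply $\Phi_0$. The assertion is clear for the sections given by
the reduced words, by cutting a word at its first and last $y$. Another choice
of sections changes the morphism by a unipotent triangular matrix, because
$\omega_\tau=-cy^2$ in $U$. The same argument gives
$$
yU=\hbox{$\bigoplus_b$}\,U_{0,b},\qquad Uy=\hbox{$\bigoplus_a$}\,U_{a,0}.
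\leqno(3.1.3)
$$
Since $U'_1=\tau$, the multiplication induces isomorphisms
$$
U_{a,0}\otimes\tau\simeq U_{a,1},\qquad\tau\otimes U_{0,b}\simeq U_{1,b}.
\leqno(3.1.4)
$$

\no{3.2.~Lemma.} {\it
Let $A$ be of surface type with $V=t\oplus L$, where
$t=\Phi(\tau)\otimes L$ and $L$ corresponds to $y$. Let $A\to P=\one\oplus L$
be a morphism of augmented algebras whose underlying morphism is the
projection. Then ${}'\!E_2^0(W)=\Hom^*(P,W)$, and for $r\ge1$ the morphism
$E_2^r(W)\to{}'\!E_2^r(W)$ is induced by
$$
U_r\to(U/(yU+Uy))_r.
\leqno(3.2.1)
$$
If $E_2=E_m$, then ${}'\!E_2={}'\!E_m$.}

\pf
The product of $P$ in the triangulated category is determined by that of $A$,
and it vanishes on $L\otimes L$. So ${}'\!E_1$ comes from a complex in $\cT$,
as in (2.3). Its image by $\Phi_0$ is the dual of the bar complex computing
$\Tor^H(P_0,P_0)$, where $P_0$ is the two-dimensional quotient of $H$
corresponding to $P$. We may replace the bar resolution of the bimodule $H$ by
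its Koszul resolution. The dual complex is then, up to signs,
$$
U\longrightarrow U\oplus U\longrightarrow U,\qquad
u\mapsto(uy,-yu),\quad(a,b)\mapsto ya+by.
$$
Here the bar degree is the degree in $U$, and the last term is the image of
the corresponding complex for $\Tor^H(\bQ,\bQ)$. The first morphism is
injective. By (3.1.1), the middle cohomology is spanned by $(1,-1)$, which has
bar degree $0$. This gives the description of ${}'\!E_2$.

The classes in ${}'\!E_2^0$ are permanent, using the multiplication
$P\otimes_AP\to P$. The others come from $E_2$. So the last assertion follows.

\no{3.3.~Proposition.} {\it
Let $\Sigma\in\cC$ satisfy $\Hom(\Sigma,\one)=0$. Let $m\ge1$, and let
$$
D:\Sigma\to\Phi((yU+Uy)_{m+1})\otimes\Phi(\tau)
$$
be a morphism. Let $D^+:\Sigma\to\Phi(U_{m+2})$ be its composition with the
multiplication. Let $D^-$ be defined in the same way after exchanging the two
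factors. If
$$
D^++\varepsilon D^-=0
\leqno(3.3.1)
$$
for some $\varepsilon=\pm1$, then $D=0$.}

\pf
We omit $\Phi$ from the notation. By (3.1.3), $D$ has components $D_{a,0}$
$(a\ge0)$ and $D_{0,b}$ $(b\ge1)$. Their products have values in the following
direct factors:
$$
D_{a,0}^+:U_{a,1},\qquad D_{0,b}^+:yU,\qquad
D_{a,0}^-:Uy,\qquad D_{0,b}^-:U_{1,b}.
$$
For $a\ge2$, the component of (3.3.1) in $U_{a,1}$ is therefore $D_{a,0}^+$.
So $D_{a,0}=0$ by (3.1.4). Similarly $D_{0,b}=0$ for $b\ge2$.

We have $\tau\otimes\tau=U'_2\oplus\one\omega_\tau$, and $\omega_\tau=-cy^2$
in $U$. So $D_{0,1}^+$ has values in $U_{0,2}\oplus U_{0,0}$, and $D_{1,0}^-$
has values in $U_{2,0}\oplus U_{0,0}$. The morphisms $D_{0,0}^+$ and
$D_{0,0}^-$ have values in $U_{0,1}$ and $U_{1,0}$. We now read the remaining
components of (3.3.1).

The component in $U_{0,1}$ gives $D_{0,0}=0$. The component in $U_{0,2}$ says
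that $D_{0,1}:\Sigma\to N\otimes\tau\otimes\tau$ vanishes in $N\otimes U'_2$.
So
$$
D_{0,1}=\nu\otimes\omega_\tau\quad\text{for some}\quad\nu:\Sigma\to N_m.
$$
The component in $U_{1,1}$ says that $D_{1,0}:\Sigma\to\tau\otimes
N\otimes\tau$ is obtained by placing $-\varepsilon\nu$ between the two factors
of $\omega_\tau$. So the component in $U_{0,0}$ is
$\nu\omega_\tau-\omega_\tau\nu$, and we get
$$
\nu y^2=y^2\nu.
\leqno(3.3.2)
$$

The commutator with $y^2$ is a morphism $N_m\to N_{m+2}$ of $\cT$. Its kernel
is $\one y^m$. In fact, suppose an element $u$ of $\Phi_0(N_m)$ involves a
reduced word $w\ne y^m$, and choose such a word with the largest number of
initial $y$'s. Then $y^2w$ occurs in $y^2u$ but not in $uy^2$.

Thus $\nu$ factors through $\one$. By hypothesis $\nu=0$, and hence $D=0$.

\medskip\noindent
{\it Remark.} The exchange of factors defining $D^-$ is not a morphism of
$\cT$. This is why (3.3) is proved in $\cC$, and only (3.1) and the last
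kernel are checked on vector spaces.

\sect{\S 4. Elliptic Curves on a K3 Surface}

\no{4.1.}
Let $X$ be a K3 surface over a field $k$ of characteristic zero, and
$o=c_2(X)/24\in\CH_0(X)_{\bQ}$. The projectors $o\times X$ and $X\times o$
define (0.1), with $h^0(X)=\one$ and $h^4(X)=L^2$. We will use the following
results of Beauville and Voisin [3]. See [17] for the formulation of the
second.

\begin{itemize}
\item[(4.1.1)]
Every point lying on a rational curve in $X_{\overline k}$ has class $o$.

\smallskip
\item[(4.1.2)]
The component $h^i(X)\otimes h^j(X)\to h^l(X)$ of the product vanishes unless
$l=i+j$.
\end{itemize}

\noindent
So a rational point of class $o$ makes $A=h(X)$ an algebra of surface type,
with $V=h^2(X)$ of dimension $22$.

In the rest of this section we assume:

\begin{itemize}
\item[(4.1.3)]
$\Pic(X_{\overline k})$ is generated by an ample class $\ell$, and all the
rational curves in $|\ell|$ are nodal.
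\end{itemize}

\noindent
By Chen [4], the second condition holds for a general primitively polarized K3
surface of any degree. So (4.1.3) holds for a very general one.

\no{4.2.~Lemma.} {\it
After a finite extension of $k$, there exist a smooth projective elliptic
surface $\pi:Y\to C$ with a section $\sigma$, a surjective morphism
$\varphi:Y\to X$, a nonconstant morphism $\rho:\bP^1\to X$, and a morphism
$\psi:C\to\bP^1$, such that
$$
\varphi\circ\sigma=\rho\circ\psi
\leqno(4.2.1)
$$
and every singular fiber of $\pi$ is of type $I_j$ for some $j\ge1$.}

\pf
We may work over $\overline k$. The system $|\ell|$ contains a rational curve
(see [9, Ch.~13]), and we let $\rho$ be its normalization. This curve has
$\dim|\ell|$ nodes, and preserving a node imposes at most one condition. So it
moves in a one-dimensional family in which all the nodes but one are
preserved. The general member has geometric genus one, since $X$ is not
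uniruled. By stable reduction we get a family of stable maps $Y_0\to X$ of
genus one and class $\ell$, over a smooth projective curve $C$, with smooth
generic fiber.

We claim that every fiber of $Y_0\to C$ is irreducible. Since $\ell$ generates
the Picard group, exactly one component $E$ of a fiber is not contracted, and
it maps birationally to its image. Let $E'$ be a connected component of the
union of the others. If $E'$ had arithmetic genus zero, it would meet $E$ in
at least three points by stability, which is impossible in genus one. So $E'$
has arithmetic genus one, $E\simeq\bP^1$, and they meet in one point. Since
the stable map is smoothable, the differential of $E\to X$ vanishes at this
point [20, Lemma 5.9]. This contradicts (4.1.3), and the claim follows.

Since $\ell$ is ample, $Y_0\times_X\bP^1$ contains a curve dominating $C$.
After the base change to its normalization we get $\sigma$ and $\psi$. We let
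$Y$ be the minimal resolution of the resulting surface. Its singular fibers
are nodal curves or cycles of rational curves.

\no{4.3.}
We enlarge $k$ so that $\ell$, and the components, nodes and branches of the
singular fibers, are defined over $k$. Let $P=h(\bP^1)$. We augment $P$ and
$A=h(X)$ by the points $\infty$ and $\rho(\infty)$. The class $\ell$ gives an
orthogonal decomposition $V=t\oplus L$ such that
$$
\Hom(L,t)=\Hom(t,L)=0.
\leqno(4.3.1)
$$
Since also $\Hom(L^2,L)=0$, the morphism $\rho^*:A\to P$ is the projection
after rescaling $L$. So we are in the situation of (3.2), with $n=21$, and the
fiber of $\rho^*$ is $J=t\oplus T$. We write $p=(p_t,p_y)$.

\no{4.4.~Proposition.} {\it
The image of $p_t$ in ${}'\!E_2^1(t[1])$ is permanent.}

\pf
Let $G\subset Y$ be the complement of the singular points of the fibers and of
the fiber components not meeting $\sigma$. It is a smooth commutative group
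scheme over $C$. It is an elliptic curve over an open subset $j:C^\circ\to C$,
and its other fibers are $\bG_m$. Let $\cM\in\DM(C)$ be the fiber of
$\sigma^*:(\pi|_G)_*\one\to\one$. Let $\alpha$ be its endomorphism induced by
the multiplication by $2$ on $G$.

By Deninger and Murre [7], $j^*\cM$ is the direct sum of an object on which
$\alpha=2$ and of $L$, on which $\alpha=4$. For the inclusion $i$ of a point
of $C\setminus C^\circ$, base change and purity identify $i^!\cM$ with the
reduced motive of $\bG_m$ tensored by $L$. On this, $\alpha=2$. By the
localization triangle we get $(\alpha-2)^2(\alpha-4)=0$. So
$\cM=\cM_1\oplus\cM_2$, with generalized eigenvalues $2$ and $4$, and
$\cM_2=j_*L$. Put $R=h(C)$. Taking the direct image to $\Spec k$, we get a
decomposition of $R$-modules
$$
h(G)=R\oplus M,\qquad M=M_1\oplus M_2,\qquad M_2=h(C^\circ)\otimes L.
\leqno(4.4.1)
$$

By (4.2.1), the pair $(\varphi^*,\psi^*)$ is a morphism from $A\to P$ to
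$h(G)\to R$. It induces $J\to M$. We claim:
$$
\text{the composition $t\to J\to M\to M_1$ has a left inverse.}
\leqno(4.4.2)
$$
The complement $Y\setminus G$ is a disjoint union of points and of chains of
projective lines. So the fiber of $h(Y)\to h(G)$ is a direct sum of copies of
$L$ and $L^2$. They map to $h(Y)$ by the classes of these lines and of one
point in each connected component. Consider the composition
$$
h(Y)\buildrel{\varphi_*}\over\longrightarrow h(X)\longrightarrow t.
$$
It kills the copies of $L$ by (4.3.1). It kills the copies of $L^2$ by
(4.1.1), because the image of a singular fiber is a rational curve. So it
factors through $h(G)$. Dividing by $\deg\varphi$, we get a left inverse of
$t\to M$.

On the other hand, since $H^1(X,\cO_X)=0$, we have
$$
\Hom(h(X),M_2)=\Pic(X\times C^\circ)_{\bQ}=\bQ\ell\oplus\Pic(C^\circ)_{\bQ},
$$
and the projector onto $t$ kills both terms. So $\Hom(t,M_2)=0$, and (4.4.2)
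follows.

Now $h(G)$ is an augmented $R$-algebra. The bar construction relative to $R$
gives a filtration $\widetilde F_r$ of $R\otimes_{h(G)}R$, whose graded pieces
are the tensor powers of $M[1]$ over $R$. The multiplication by $2$ acts on
this filtered object. On the $r$-th graded piece it is annihilated by a
polynomial whose roots are the $2^s$ with $r\le s\le2r$. So each
$\widetilde F_r$ decomposes into generalized eigenobjects, compatibly with the
transition morphisms. For $r\ge1$, the one with eigenvalue $2$ is $M_1[1]$. By
the Milnor exact sequence the projections give a morphism
$R\otimes_{h(G)}R\to M_1[1]$. Using (4.4.2), we get
$$
\theta:P\otimes_AP\to R\otimes_{h(G)}R\to M_1[1]\to t[1].
$$

The morphism $\theta$ vanishes on $F_0=P\otimes P$, since this maps to
$\widetilde F_0=R$, where the eigenvalue is $1$. So $\theta$ defines a
permanent class in ${}'\!E_2^1(t[1])$. By (3.2), this group is
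$\Hom^*(t[1],t[1])$, and the class is computed by restricting $\theta$ along
$t[1]\to J[1]$ and (1.4.4). By the functoriality of (1.4.4), the restriction
is the identity. The image of $p_t$ is also the identity, and the assertion
follows.

\sect{\S 5. Formality}

\no{5.1.~Proposition.} {\it
In the situation of {\rm (4.3)}, the class $p$ is permanent.}

\pf
The class $p_y$ is the pull-back of the identity of $L[1]$ by $B(A)\to B(P)$.
The obstructions to extending this identity along the filtration of $B(P)$ lie
in $\Hom(L^r[r],L[2])$ for $r\ge2$. These groups vanish by (1.1.1). So $p_y$
is permanent.

Let $m\ge2$, and assume $d_jp_t=0$ for $j<m$. By (2.3) and (3.2), we have
$E_m=E_2$ and ${}'\!E_m={}'\!E_2$. By (2.3.1), $D=d_mp_t$ is then a morphism
$$
D:\Sigma\to\Phi(U_{m+1})\otimes\Phi(\tau),\qquad\Sigma=L^m[m-1].
$$
Its image in ${}'\!E_m$ is zero by (4.4). So, by (3.2.1), it factors through
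$\Phi((yU+Uy)_{m+1})\otimes\Phi(\tau)$.

The class $q\circ(p\otimes p)$ is, up to sign, $d_1$ of the projection of
$I[1]$ onto $T[1]$. So it vanishes in $E_m$. We apply $d_m$ to it. Since $t$
and $L$ are orthogonal and $d_mp_y=0$, the Leibniz rule gives
$$
q\circ(D\otimes p_t)\pm q\circ(p_t\otimes D)=0\quad\text{in}\quad E_2^{m+2}.
$$
Under (2.3.1) this is the relation (3.3.1). We have $\Hom(\Sigma,\one)=0$ by
(1.1.1). So $D=0$ by (3.3), and we conclude by induction on $m$.

\no{5.2.~Proposition.} {\it
Let $X$ be any K3 surface over a field $k$ of characteristic zero. After a
finite extension of $k$, there is a rational point of class $o$ for whose
augmentation $p$ is permanent.}

\pf
The assertion is stable under field extensions. We show that it is stable
under specialization. Let $\cO$ be a discrete valuation ring essentially of
finite type over $\bQ$, and $j,i$ the inclusions of its generic and closed
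points. Let $\cX$ be a smooth projective family of K3 surfaces over $\cO$.
Assume its generic fiber has a rational point as in the assertion. This point
extends to a section, whose special point has class $c_2/24$ by specialization
of cycles. The section defines $I$, $V$, $p$ and $F_r$ over $\cO$. These
objects are dualizable and compatible with base change.

By purity and the choice of a uniformizer, we have
$i^*j_*\one=\one\oplus\bQ(-1)[-1]$ (see [5]). The projection formula gives
therefore a left inverse of $i^*V\to i^*j_*j^*V$. An extension
$j^*F_r\to j^*V[1]$ of $j^*p$ induces
$$
i^*F_r\to i^*j_*j^*V[1]\to i^*V[1],
$$
and this extends $i^*p$. So the assertion holds for the special fiber.

Now choose an \'etale chart of the moduli stack over $\bQ$ of primitively
polarized K3 surfaces (see [9, Ch.~5]). After a finite extension of $k$, the
surface $X$ is a base change of the fiber at a point $s$ of a connected
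component $S$ of such a chart. The generic fiber over $S$ satisfies (4.1.3).
So it satisfies the assertion by (5.1).

Join the generic point of $S$ to $s$ by a maximal chain of specializations.
Each step is given by a one-dimensional local domain. Its normalization in a
finite extension of its fraction field gives, after localization, a discrete
valuation ring with finite residue extension. So we can apply the preceding
argument at each step.

\no{5.3.~Theorem.} {\it
For every K3 surface $X$ over a field $k$ of characteristic zero, the algebra
$h(X)\in\DM(k)$ is formal with respect to {\rm (0.1)}.}

\pf
This holds over a finite extension of $k$ by (5.2) and (2.4). Since (0.1) is
defined over $k$, the assertion follows from (1.3).

\no{5.4.~Theorem.} {\it
Let $f:\cX\to S$ be a smooth projective family of K3 surfaces over an
irreducible complex variety. Then there is a dense Zariski open subset of $S$
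over which $Rf_*\bQ$ is equivalent, as a sheaf of $E_\infty$-algebras, to
$\bigoplus_iR^if_*\bQ[-i]$ with its cup product.}

\pf
We may assume $S$ smooth, of dimension $d$. We pass from the generic fiber to
the limit over the open subsets of $S$, as in [16, 1.9] and [21]. The
equivalence in (5.3) involves infinitely many morphisms, so we spread out
(5.2) instead.

Apply (5.2) to the generic fiber. After shrinking $S$, the finite extension
comes from a connected finite \'etale covering $S'\to S$, and the point comes
from a section over $S'$. The objects $F_r$ are constructible. By continuity
of $\DM$ (see [5]), we may shrink $S$ further so that the following hold over
$S'$: the section defines the same projectors as the relative class $c_2/24$,
the relations (4.1.2) are satisfied, and $p$ extends to $F_{2d+1}$.

We apply the Betti realization [1]. It gives an algebra of surface type on
$S'(\bC)$ for which $p$ extends to $F_{2d+1}$. The further obstructions lie in
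$$
\Hom(I[1]^{\otimes r},V[2])\qquad(r>2d+1).
$$
The source is a direct sum of local systems placed in degrees $\ge r$, and the
target is a local system in degree $0$. So these groups vanish, and $p$ is
permanent. By (2.4) the algebra is formal over $S'$, and by (1.3) it is formal
over $S$. The assertion now follows from the observation after (1.2).

\end{document}
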